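# Sharp Thresholds for Nucleation and Dynamical Condensation in Self-Attention

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Yang and Chen reported that normalized self-attention on $N$ Gaussian tokens in dimension $d=N$ condenses above a sharpness $\beta$ that stays finite as $N\to\infty$. We prove that no such transition occurs at fixed $\beta$, and we locate the two transitions that do occur. Write $\beta=b\sqrt{\log N}$. For $b<2-\sqrt3$, every attention row is diffuse at every depth, and the tokens follow a logistic curve to consensus. For $b>2-\sqrt3$, small droplets nucleate and prevent consensus for at least $N^{1/2-o(1)}$ layers. The number of condensed rows grows with an explicit exponent, which reaches one at $b=\sqrt2-1$. This value is the condensation threshold when the thermodynamic limit is taken first. Feedback therefore lowers the static random-energy threshold $b=\sqrt2$ by exactly one, but leaves its scale unchanged.

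*Introduction.—* A stack of attention layers [1] can be studied as a particle system whose couplings depend on its own state. Repeated averaging drives the tokens toward a common direction [2,3], while sharp attention can hold them in separate clusters for long times [4]. Which outcome a random initial state selects is a basic question about this dynamics.

Gao, Yang and Chen [5] studied this question for masked attention with $d=N$. They identified the overlap gap that protects clustered states, and in simulations they found three regimes: consensus, coexistence and fragmentation. They concluded that condensation sets in at $\beta=O(1)$ in the thermodynamic limit. They later found condensed phases numerically for repulsive attention as well [6].

Existing theory does not decide this claim. A frozen row of Gaussian logits is a random-energy model (REM), which condenses at $\beta=\sqrt{2\log N}$ [7,8]. Other critical scalings concern a single layer or prescribed scores [9–11]. The dynamics is known to reduce to one overlap for equiangular data, and for random data when the dimension is large enough in terms of $N$ and the temperature [3,12]. These results do not follow the extreme logits through many layers at $d=N$.

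Here we control those logits in the full dynamics. The resulting theorem disproves the finite onset of Ref. [5] and replaces it with two exact thresholds. It also proves the logistic law used there as a mean-field approximation, and gives its exact range of validity.

*Model and diagnostics.—* We use the model of Ref. [5], written for unit vectors $u_i\in\mathbb R^N$ with overlaps $q_{ij}=u_i\cdot u_j$:

$$
u_i(t+1)=\frac{u_i+\kappa\sum_jA_{ij}u_j}{|u_i+\kappa\sum_jA_{ij}u_j|},\qquad
A_{ij}=\frac{e^{\lambda q_{ij}}}{\sum_{k\ne i}e^{\lambda q_{ik}}},\qquad A_{ii}=0. \tag{1}
$$

Here $\lambda=\beta\sqrt N$ and $\kappa=\gamma/(1-\gamma)$. The residual step $\gamma\in(0,1/2)$ is fixed; Ref. [5] uses $\gamma=0.3$. The initial tokens are independent normalized Gaussian vectors. The inverse participation ratios are $Y_i=\sum_jA_{ij}^2$ and $Y_A=N^{-1}\sum_iY_i$.

Set $L=\log N$. We say that there is a *droplet* at a unit vector $p$ if two tokens lie within $3L^{-1/2}$ of $p$, and each gives all but $o(1)$ of its attention to tokens within $4L^{-1/2}$ of $p$.

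*Dynamical regimes from Gaussian initial conditions.—* Define

$$
b_1=2-\sqrt3,\qquad b_2=\sqrt2-1,\qquad \chi(b)=2-\frac{(1+b^2)^2}{8b^2},
$$

$$
\sigma_t=\frac1{1+(N-1)(1-\gamma)^{2t}},\qquad T_N=\frac{\sqrt N}{L^{11}}.
$$

The exponent $\chi$ increases from $0$ at $b_1$ to $1$ at $b_2$.

**Theorem.** *Let $\beta\ge0$ and $\beta/\sqrt L\to b\in[0,\infty)$. There is $c=c(b,\gamma)>0$ such that the following hold with probability tending to one.*

1. *Consensus. If $b<b_1$, the tokens converge to a single point. For all $t\ge0$ and $i\ne j$,*
$$
A_{ij}(t)\le N^{-1+2b-b^2/2+o(1)},\qquad |q_{ij}(t)-\sigma_t|\le N^{-c}.
$$
2. *Nucleation. If $b>b_1$, there are $n$ unit vectors with mutual overlaps at most $1/4$, each carrying a droplet at all times $L^2\le t\le T_N$. Here $n\ge N^{\chi(b)-o(1)}$ for $b\le b_2$, and $n\ge cN$ for $b>b_2$.*
3. *Droplet exponent. If $b_1<b<b_2$ and $1\le t\le L/\log^2L$, the number of rows with $Y_i(t)\ge1/2$ is $N^{\chi(b)+o(1)}$.*
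4. *Condensation. If $b<b_2$, then $Y_A(t)\le N^{-c}$ for all $t\le L/\log^2L$. If $b>b_2$, then $Y_A(t)\ge c$ for all $1\le t\le T_N$.*

Fixed $\beta$ corresponds to $b=0$. Part 1 then gives $\sup_tY_A(t)\le N^{-1+o(1)}$, so there is no condensation at any observation time or in either order of limits. At $b_1$ the consensus time jumps from order $\log N$ to at least $N^{1/2-o(1)}$.

*Origin of the thresholds.—* The following estimate explains the constants. The proofs are in the Supplemental Material.

For $b<\sqrt2$, an initial overlap $x\sqrt{L/N}$ that does not dominate its row receives attention $N^{bx-b^2/2-1+o(1)}$. One layer adds an amount of this order to the overlap, and the next softmax multiplies it by $\lambda=N^{1/2+o(1)}$. An edge therefore takes over its row once its weight exceeds about $N^{-1/2}$. This happens for

$$
x>x_*=\frac{1+b^2}{2b}. \tag{2}
$$

There are $N^{2-x_*^2/2+o(1)}=N^{\chi+o(1)}$ such edges. The largest overlap in the system has $x=2$, which gives $b_1$. The largest overlap in a typical row has $x=\sqrt2$, which gives $b_2$.

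Two further ingredients are needed. Below $b_1$, a direct error bound loses a factor of order $L$ per layer, and consensus takes order $L$ layers. We avoid this loss by separating pair fluctuations from the growing collective mode and proving that this mode stays delocalized. Above $b_1$, a droplet must survive whatever the other tokens do. We prove this with a localized interaction energy that is almost monotone.

*Discussion.—* The drift of the thresholds is hard to see numerically. From $N=512$ to $N=4096$, the range simulated in Ref. [5], $b_1\sqrt L$ moves only from $0.67$ to $0.77$, and $b_2\sqrt L$ from $1.03$ to $1.19$. These leading-order values are consistent with the consensus at $\beta=0.4$ and the coexistence at $\beta=0.8$ reported there. The clustered fixed points of Ref. [5] are unaffected by our result. What changes is the sharpness needed to reach them from a Gaussian state.

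Two long-time questions remain open. For $b_1\le b<b_2$ we prove that $Y_A$ is small only up to depth $L/\log^2L$. This fixes the threshold when $N\to\infty$ is taken first, but at greater depths up to $T_N$ it only places the onset in $[b_1,b_2]$. Also, $T_N$ is a lower bound on the droplet lifetime. The leakage estimate of Ref. [5] suggests that the true lifetime is much longer.

---

# Supplemental Material

Constants may depend on $b$ and $\gamma$. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le L^CY$ uniformly in indices and times. An event holds *with high probability* (w.h.p.) if its probability tends to one. It holds *overwhelmingly* if its failure probability is smaller than every power of $1/N$.

A prime on a dynamical variable denotes the next layer. We put $J=\mathbf 1\mathbf 1^{\mathsf T}/N$ and $\Pi=I-J$. For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_{\rm off}$ the largest off-diagonal modulus.

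## I. Statistics of the initial state

### A. Gaussian coupling and tilted averages

Write $g_k=u_k(0)=\xi_k/|\xi_k|$, with independent $\xi_k\sim\mathcal N(0,I/N)$, and set $z_{ij}=\sqrt N\,g_i\cdot g_j$ for $i\ne j$. Let $G$ and $U$ have rows $g_i$ and $u_i$. Standard Gaussian estimates give, overwhelmingly, $|\xi_k|=1+\tilde O(N^{-1/2})$, $|z_{ij}|\le L$ and $\|G\|\le3$. W.h.p., $\max|z_{ij}|\le(2+o(1))\sqrt L$.

The $z_{ij}$ are pairwise independent, and independent within a row. Their density is proportional to $(1-z^2/N)^{(N-3)/2}$, which is asymptotic to the Gaussian density for $|z|\le L$.

Condition on a set $S$ of boundedly many tokens and orthonormalize them. In this frame the coordinates of $\sqrt N\xi_k$, $k\notin S$, are independent standard Gaussians. Overwhelmingly they equal $z_{ik}$, $i\in S$, up to $\tilde O(N^{-1/2})$. Exposing the tokens of $S$ one at a time gives the same statement for the entries inside $S$. We call this the *Gaussian coupling*.

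**Lemma 1.** *Fix $r$. Overwhelmingly, the following holds for all $|S|\le r$, all $j\in S$ and all $\theta\in\operatorname{span}(g_S)$ with $|\theta|\le0.45\sqrt L$. If $W_k=e^{\sqrt N\theta\cdot g_k-|\theta|^2/2}\le\sqrt N$ for every $k\notin S$, then*

$$
\frac1N\sum_{k\notin S}W_k=1+O(N^{-1/4}),\qquad \frac1N\sum_{k\notin S}W_kz_{kj}=\theta\cdot g_j+O(N^{-1/4}).
$$

*Proof.* Let $Z_k$ be the Gaussian coordinates and $X_k=e^{\theta\cdot Z_k-|\theta|^2/2}$. Then $W_k=X_k(1+\tilde O(N^{-1/2}))$, $\mathbb EX_k=1$, $\mathbb EX_kZ_k=\theta$ and $\mathbb EX_k^2(1+|Z_k|^2)\le N^{0.21}$. Truncate $X_k$ at $2\sqrt N$ and discard terms with $|Z_k|>L$. This changes the means by $O(N^{-0.29})$. Bernstein's inequality bounds the fluctuations of the truncated averages by $N^{-1/3}$, overwhelmingly. A union bound over $S$ and over an $N^{-2}$-net of $\theta$ finishes the proof. ∎

### B. The initial attention matrix

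Put $y=N^{0.036}$, and note that $b_1^2/2<0.036$.

**Lemma 2.** *Let $b<b_1$. Put $W_{ik}(\alpha)=e^{\alpha z_{ik}-\alpha^2/2}$ for $i\ne k$ and $W_{ii}=0$. W.h.p.:*

*(a) For all $\alpha\in[0,\beta]$, the row sums of $W/N$ are $1+o(1)$, and $\|W/N-J\|\le N^{-0.13}$.*

*(b) Every row and column of $A(0)$ has Euclidean norm at most $yN^{-1/2}$, and $\sum_{ij}A_{ij}(0)^4\le y^{12}N^{-2}$.*

*Proof.* Since $2b-b^2/2<1/2$, all $W_{ik}\le\sqrt N$. Lemma 1 then gives the row sums.

Up to factors $1+\tilde O(N^{-1/2})$, the entry $W_{ik}$ equals $X_{ik}=e^{\alpha\sqrt Ng_i\cdot\xi_k-\alpha^2/2}$, and $\mathbb EX_{ik}^p=e^{p(p-1)\alpha^2/2}$. Part (b) follows from Chernoff's bound for $\sum_k\min(X_{ik}^2,4N)$, the symmetry of $W$, and Markov's inequality for the fourth powers.

Let $E$ have off-diagonal entries $X_{ik}-1$ and zero diagonal. Given $g_i$ and $g_j$ with $i\neq j$, the entry $(EE^{\mathsf T})_{ij}$ is a sum of independent terms. They have mean $e^{\alpha^2q_{ij}}-1$ and second moment at most $4e^{2\alpha^2+4\alpha^2|q_{ij}|}$. Hence $\mathbb E(EE^{\mathsf T})_{ij}^2\le Ny^4$. Similarly $\mathbb E(EE^{\mathsf T})_{ii}^2\le N^2y^4$. Therefore

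$$
\mathbb E\|E\|^4\le\mathbb E\|EE^{\mathsf T}\|_F^2\le2N^{3.144},\qquad \mathbb P(\|E\|>N^{0.86})\le2N^{-0.296}.
$$

Take a union bound over a grid in $\alpha$ of mesh $N^{-0.14}$. Between grid points, the nonnegative entries of $W$ change by factors $1+\tilde O(N^{-0.14})$, so $W$ changes by $\tilde O(N^{-0.14})\|W\|$ in norm. ∎

### C. The mean direction as an extra token

**Lemma 3.** *Let $m=N^{-1}\sum_kg_k$. The $g_k$ can be coupled to independent uniform unit vectors $h_0,\dots,h_N$ so that, overwhelmingly and with errors $\tilde O(N^{-1/2})$,*

$$
z_{ik}\approx\sqrt Nh_i\cdot h_k,\qquad N(g_k-m)\cdot m\approx\sqrt Nh_0\cdot h_k,\qquad N|m|^2\approx1.
$$

*Proof.* Take independent $\omega_0,\dots,\omega_N\sim\mathcal N(0,I/N)$. Put $h_k=\omega_k/|\omega_k|$, and let $\bar\omega$ be the mean of $\omega_1,\dots,\omega_N$. A Gaussian sample mean is independent of the centered sample, so we may take $\xi_k=\omega_k-\bar\omega+\omega_0/\sqrt N$. The first relation follows by expanding $\xi_i\cdot\xi_k$.

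Since $\sum_l\xi_l=\sqrt N\omega_0$,

$$
Ng_k\cdot m=\sqrt Ng_k\cdot\omega_0+\sum_l(1-|\xi_l|)\,g_k\cdot g_l.
$$

Given $g_k$, the terms with $l\ne k$ are independent, symmetric and $\tilde O(1/N)$. The whole sum is thus $\tilde O(N^{-1/2})$. The first term is $1+\sqrt N\omega_k\cdot\omega_0+\tilde O(N^{-1/2})$. Averaging over $k$ gives the third relation, and subtracting it gives the second. ∎

## II. Stability of droplets

This section is deterministic. We assume $b>0$.

### A. Contraction of an isolated pair

Fix $c_0\in(0,1]$. A pair is *isolated* if its angle $\theta$ is at most $\pi/2$ and every other token makes an angle of at least $(1+c_0)\theta$ with both members.

**Lemma 4.** *Let $\{i,j\}$ be isolated, with $\lambda\theta^2\ge2L^2$. Then $A_{ij},A_{ji}\ge1-N^{-10}$. At the next layer the pair is still isolated, its normalized midpoint has moved by $O(N^{-10})$, and*

$$
1-2\gamma-o(1)\le\theta'/\theta\le1-4\gamma/\pi+o(1).
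$$

*Proof.* The partner's advantage in the exponent is at least a constant times $\lambda\theta^2$. This gives the bound on the weights.

Let $\psi(\theta)=\arg(1+\kappa e^{\mathrm i\theta})$. This is the angle through which a token turns when it attends to one target at angle $\theta$. For $\kappa<1$,

$$
\gamma\sin\theta\le\psi\le\arcsin\kappa,\qquad \frac{d\psi}{d\theta}=\frac{\kappa(\kappa+\cos\theta)}{1+\kappa^2+2\kappa\cos\theta}\le\gamma.
$$

Up to $O(N^{-10})$, the partners move toward each other symmetrically and $\theta'=\theta-2\psi(\theta)$. The claims about $\theta'$ and the midpoint follow.

Let a third token make an angle $D\ge(1+c_0)\theta$ with $u_i$. It gives all but $N^{-10}$ of its attention to targets within angle $D+C\sqrt{L/\lambda}=D+o(\theta)$. Circular cones of half-angle below $\pi/2$ are convex, so it turns by at most $\psi(\theta)+\gamma(D-\theta)+o(\theta)$. The triangle inequality gives

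$$
D'-\theta'\ge(1-\gamma)(D-\theta)-o(\theta)\ge c_0\theta',
$$

where the last step uses $4/\pi>1$. The same argument applies to $u_j$. ∎

### B. A localized energy

The total interaction energy increases along the attention flow [3] and under blurring mean shift [13]. We need a local version. For a unit vector $p$ and $\eta=L^3$, define

$$
\mathcal E=\sum_{i\ne j}\exp\Big[-\tfrac\lambda2|u_i-u_j|^2-\tfrac\eta2|u_i-p|^2-\tfrac\eta2|u_j-p|^2\Big].
$$

**Lemma 5.** *For every configuration with $\mathcal E\ge e^{-\eta}$, we have $\log\mathcal E'\ge\log\mathcal E-C\eta^4/\lambda$.*

*Proof.* Let $\langle\cdot\rangle$ be the average over $(i,j)$ with weights proportional to the summands of $\mathcal E$. Given $i$, the law of $j$ is proportional to $A_{ij}e^{\eta p\cdot u_j}$. Write the conditional mean of $u_j-u_i$ as $d_i+e_i$, where $d_i=(AU)_i-u_i$. Put $\delta_i=u_i'-u_i$. Jensen's inequality and the symmetry of the weights give

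$$
\log(\mathcal E'/\mathcal E)\ge2\big\langle\lambda\delta_i\cdot(d_i+e_i)-\lambda|\delta_i|^2+\eta\,p\cdot\delta_i\big\rangle.
$$

Let $n_i=|u_i+\gamma d_i|\ge1-2\gamma$. Since $\gamma d_i=n_iu_i'-u_i$,

$$
\delta_i\cdot d_i=\frac{1+n_i}{2\gamma}|\delta_i|^2\ge\frac{|\delta_i|^2}\kappa.
$$

As $\kappa<1$, completing the square yields

$$
\log(\mathcal E'/\mathcal E)\ge-C\big\langle\lambda|e_i|^2+\eta^2/\lambda\big\rangle. \tag{S1}
$$

Let $r_i$ be the distance from $u_i$ to its nearest neighbor. For $0\le\tau\le\eta$, consider the law proportional to $A_{ij}e^{\tau p\cdot u_j}$. The mean energy of a Gibbs law on at most $N$ states exceeds the minimum by at most $L$. Under this law, the mean of $|u_j-u_i|^2$ is therefore at most $r_i^2+C\eta/\lambda$. The $\tau$-derivative of the mean of $u_j$ is its covariance with $p\cdot u_j$. Integrating in $\tau$ gives $|e_i|\le\eta(r_i^2+C\eta/\lambda)$.

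Finally, pairs with $\frac\lambda2|u_i-u_j|^2>x$ have total normalized weight at most $N^2e^{\eta-x}$. Hence $\langle r_i^4\rangle\le C\eta^2/\lambda^2$. Inserting these bounds in (S1) proves the lemma. ∎

**Corollary 6.** *Let a pair be isolated at time $1$ or $2$, with angle bounded away from zero and normalized midpoint $p$. Then its rows have $Y_i=1-o(1)$ up to a time $t_0$ of order $L$. There is a droplet at $p$ for all $t_0\le t\le T_N$.*

*Proof.* Apply Lemma 4 until the first time $t_0$ at which $\lambda\theta^2<2L^2$. At that time $\log\mathcal E\ge-L^2-1$. Since $T_N\eta^4/\lambda=O(\sqrt L)$, Lemma 5 gives $\log\mathcal E\ge-2L^2$ up to time $T_N$.

At each such time, some summand is at least $e^{-3L^2}$. Its two tokens lie within $\sqrt{6/L}$ of $p$ and within $\sqrt{6L^2/\lambda}$ of each other. Each therefore gives only $o(1)$ attention to tokens farther than $L^{-1/2}$ from itself. ∎

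## III. Nucleation from a Gaussian state

### A. Seeds

Fix a small $\epsilon_0=\epsilon_0(\gamma)>0$. Consider two conditions on $A=A(0)$:

- (a) $A_{ij}\ge1-\epsilon_0$.
- (b) $L^2N^{-1/2}\le A_{ij}\le\epsilon_0$, and $A_{ik},A_{ki}\le\epsilon_0A_{ij}$ for all $k\ne j$.

The pair $\{i,j\}$ is a *seed* if both of its orderings satisfy (a), or both satisfy (b). Distinct seeds are disjoint.

**Lemma 7.** *Suppose $\max|z_{kl}|\le3\sqrt L$. Every seed is isolated at time $1$ or $2$, with $c_0$ and a lower bound on its angle depending only on $\gamma$. Its rows have $Y_i(1)=1-o(1)$. The midpoints of distinct seeds have overlap at most $1/4$.*

*Proof.* Suppose first that, at some time, $i$ and $j$ give each other attention $1-O(\epsilon_0)$, and that all overlaps involving $i$ or $j$ are $O(\epsilon_0)$. Then

$$
u_i'=\frac{u_i+\kappa u_j}{\sqrt{1+\kappa^2}}+O(\epsilon_0),\qquad q_{ij}'=\frac{2\kappa}{1+\kappa^2}+O(\epsilon_0).
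$$

Any other token is almost orthogonal to $u_i'$ and turns by at most $\arcsin\kappa$. So $q_{ik}'\le\kappa+O(\epsilon_0)$. Since $\kappa<2\kappa/(1+\kappa^2)<1$, the pair becomes isolated. In case (a) this argument applies at time $0$.

In case (b), the Gram matrix after one layer, before normalization, equals $(I+\kappa A)(I+\kappa A)^{\mathsf T}$ up to entries $O(\sqrt{L/N})$. We have $(AA^{\mathsf T})_{ik}\le A_{ij}$ and $Y_i,Y_j\le\epsilon_0$. Up to errors $O(\sqrt{L/N})$, it follows for $k\notin\{i,j\}$ that

$$
\frac{\kappa A_{ij}}{1+\epsilon_0}\le q_{ij}(1)\le3\epsilon_0,\qquad 0\le q_{ik}(1)\le(\kappa^2+2\kappa\epsilon_0)A_{ij}.
$$

The gap is at least a constant times $L^2N^{-1/2}$. Thus $A_{ij}(1)=1-o(1)$, and likewise for $A_{ji}(1)$. The first paragraph now applies at time $1$.

In both cases the midpoint is within $O(\sqrt{\epsilon_0})$ of $(g_i+g_j)/\sqrt2$. This gives the last claim. ∎

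### B. Counting seeds

Let $w_{ij}=e^{\beta z_{ij}}$, and let $w=e^{\beta Z}$ with $Z$ standard Gaussian. Define

$$
\mathbb P(w>w_*)=1/N,\qquad \bar Z=N\,\mathbb E\min(w,w_*),\qquad \varrho=w_*/\bar Z.
$$

Gaussian tail estimates give $w_*=N^{\sqrt2b+o(1)}$ and $N\mathbb P(w>xw_*)\to x^{-\sqrt2/b}$. Also $1/\varrho=\int_0^1N\mathbb P(w>xw_*)\,dx$. It follows that

$$
\varrho\to0\ \text{ and }\ \varrho=N^{-(\sqrt2-b)^2/2+o(1)}\quad(b\le\sqrt2),\qquad \varrho\to1-\sqrt2/b\quad(b>\sqrt2). \tag{S2}
$$

For the first case, use Fatou's lemma and $\bar Z\le Ne^{\beta^2/2}$, which is an asymptotic equality when $b<\sqrt2$. For the second, log-concavity of the Gaussian tail bounds the integrand by $x^{-\sqrt2/b-o(1)}$.

Call a row *poor* if $\sum_kw_{ik}<\bar Z/2$. By the Gaussian coupling and Chernoff's bound, this has probability at most $e^{-1/(10\varrho)}+N^{-10}$. Call a token *affected* if its row is poor, or if it receives attention above $\varrho$ from a poor row. A poor row affects at most $1+1/\varrho$ tokens. Hence w.h.p. no token is affected when $b<\sqrt2$, and $o(N)$ tokens are affected when $b=\sqrt2$.

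Take $M\ge4/\epsilon_0$ and $H\ge M^3$. An edge $ij$ is *heavy* if $Hw_*\le w_{ij}\le2Hw_*$. It is *spoiled at $i$* if

$$
\max_{k\ne j}w_{ik}>Mw_*\quad\text{or}\quad\sum_{k\ne j}w_{ik}>M\bar Z.
$$

Given that the edge is heavy, this has probability at most $M^{-1/(\sqrt2b)}+M^{-1/2}+o(1)$. The first term bounds the chance that another entry exceeds $\sqrt Mw_*$. If none does, the sum is at most $\sqrt M\sum_{k\ne j}\min(w_{ik},w_*)$, and Markov's inequality gives the second term.

For a heavy edge spoiled at neither end,

$$
A_{ij},A_{ji}\ge\frac{H\varrho}{H\varrho+M}. \tag{S3}
$$

If its ends are also unaffected, then $A_{ij}\le4H\varrho$ and $A_{ik},A_{ki}\le2M\varrho$ for $k\ne j$, and likewise with $i$ and $j$ exchanged. It is then a seed of type (b), provided that

$$
H\varrho\to0,\qquad H\varrho/M\ge2L^2N^{-1/2}. \tag{S4}
$$

By pairwise independence and Chebyshev's inequality, the number of heavy edges is asymptotic to its mean whenever that mean diverges.

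*The range $b_1<b\le b_2$.* Here $\sqrt2\le x_*<2$. Take $x$ slightly above $x_*$, and set $Hw_*=N^{bx}$ and $M=L$. Then $H\varrho=N^{bx-b^2/2-1+o(1)}$, so (S4) holds. There are $N^{2-x^2/2+o(1)}$ heavy edges. By Markov's inequality, a fraction $o(1)$ of them are spoiled. Letting $x\downarrow x_*$ gives at least $N^{\chi-o(1)}$ seeds.

*The range $b>b_2$.* Take $M$ to be a large constant and $H=M^3$. There are $(c_H+o(1))N$ heavy edges, with $c_H>0$. Let $X_i$ count those spoiled at $i$. These counts have bounded moments of every order.

Fix $r$ rows. By the Gaussian coupling, outside an event of probability $o(1)$, their counts are dominated by the counts for $r$ independent Gaussian rows with slightly relaxed thresholds. For large $M$, chosen independently of $r$, the latter have mean at most $c_H/4$. Thus

$$
\limsup_N\mathbb E\Big(\frac1N\sum_iX_i\Big)^r\le(c_H/4)^r.
$$

Since $r$ is arbitrary, $\sum_iX_i\le c_HN/2$ w.h.p. If $b\le\sqrt2$, then (S4) follows from (S2), because $(\sqrt2-b)^2<1$. If $b>\sqrt2$, then (S2) and (S3) give condition (a) for large $M$. In both cases there are at least $c_HN/3$ seeds.

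### C. Droplets and the attention IPR

Lemma 7, Corollary 6 and these counts prove part 2 of the theorem and the lower bound in part 3.

For the lower bound in part 4, let there be $n$ seeds and fix $1\le t\le T_N$. If seed $a$ has not reached its time $t_0$, put $n_a=1$. Otherwise let $n_a$ count the tokens within $4L^{-1/2}$ of its midpoint. These caps are disjoint, so $\sum_an_a\le2N$. Each seed supplies a row with $Y_i\ge1/(2n_a)$, and no row is used more than twice. By Cauchy–Schwarz,

$$
Y_A(t)\ge\frac1{4N}\sum_a\frac1{n_a}\ge\frac{n^2}{8N^2}.
$$

This is bounded away from zero when $b>b_2$.

## IV. Diffuse attention below the condensation threshold

Let $b_1\le b<b_2$. Fix $x\in(\sqrt2,x_*)$ and put $\vartheta=x^2/2-1\in(0,1)$. We show that nucleation is confined to a few blocks of bounded size.

### A. Blocks

Start from singletons. Merge two blocks $B,B'$ whenever $\sum_{i\in B,j\in B'}z_{ij}^2>x^2L$, and continue until no merger is possible. Every nontrivial block $S$ formed along the way is *dense*, meaning that $\sum_{i<j\in S}z_{ij}^2\ge(|S|-1)x^2L$.

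By the Gaussian coupling, the expected number of dense sets of fixed size $r$ is at most $N^{1-(r-1)\vartheta+o(1)}$. Choose an integer $r_0>1/\vartheta$. W.h.p. no dense set has size in $(r_0,2r_0]$, so all blocks have size at most $r_0$. At most $N^{1-\vartheta+o(1)}$ tokens lie in nontrivial blocks.

For unit vectors $p,p'$ put $W(p,p')=e^{\lambda p\cdot p'-\beta^2/2}$. Let $W_{BB'}$ be its supremum over the spans of $g_B$ and $g_{B'}$. We claim that for some $c\in(0,1/5]$, w.h.p. and for every final block $B$,

$$
\max_{B'\ne B}W_{BB'}\le N^{1/2-c},\qquad \sum_{B'\ne B,\ |B'|\ge2}W_{BB'}\le N^{1-c}. \tag{S5}
$$

The first bound follows from the stopping rule, because $bx-b^2/2<1/2$.

For the second, fix any set $B$ of size at most $r_0$ and condition on $g_B$. For $S$ disjoint from $B$ with $2\le|S|\le r_0$, put $\omega_S=\mathbf 1_{S\text{ dense}}\min(W_{BS},\sqrt N)$. The span of $g_S$ is uniform and independent of its Gram matrix. For uniform $p'$ we have $\mathbb Ee^{\tau\sqrt Np\cdot p'}\le e^{\tau^2/2}$, so nets of mesh $1/L$ give $\mathbb EW_{BS}\lesssim1$. Hence

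$$
\mu:=\sum_S\mathbb E\omega_S\le N^{1-\vartheta+o(1)}.
$$

Let $\Sigma$ be the largest sum of $\omega_S$ over a family of disjoint sets. Use $e^v\le1+2v$ on $[0,1]$, expand the product, and sum over all disjoint families. Since disjoint sets give independent variables, this shows $\mathbb Ee^{\Sigma/\sqrt N}\le e^{2\mu/\sqrt N}$. So $\Sigma\le2\mu+L^2\sqrt N$ overwhelmingly, and a union bound over $B$ proves (S5).

### B. Confinement to the blocks

Let $B(i)$ be the block of $i$, and let $n_i\ge1-\kappa$ be the normalizing denominator of token $i$ in (1). Write $u_i=p_i+r_i$, starting from $p_i=g_i$ and $r_i=0$, with

$$
n_ip_i'=p_i+\kappa\sum_{k\in B(i)}A_{ik}p_k,\qquad n_ir_i'=r_i+\kappa\sum_kA_{ik}r_k+\kappa\ell_i,\qquad \ell_i=\sum_{k\notin B(i)}A_{ik}p_k.
$$

Then $p_i$ stays in the span of its block. Its direction $\hat p_i$ equals $g_i$ when $i$ is a singleton. We prove by induction, for $t\le L/\log^2L$, that

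$$
|r_i|\le C^tN^{-1/4-c/2},\qquad |r_i\cdot g_j|\le\epsilon_tN^{-1/2}\quad(j\notin B(i)),\qquad \epsilon_t=(CL)^tN^{-c}. \tag{S6}
$$

In this range $\epsilon_t=N^{-c+o(1)}$.

Under (S6), $q_{ik}=\hat p_i\cdot\hat p_k+O(\epsilon_tN^{-1/2})$ for $k\notin B(i)$. For these $k$,

$$
A_{ik}=\frac{\tau_i}NW(\hat p_i,\hat p_k)\,[1+O(\beta\epsilon_t)],
$$

where $\tau_i$ depends only on the row. Lemma 1 and (S5) show that these values of $W$ sum to $N(1+o(1))$. Thus $\tau_i\le1+o(1)$ and

$$
A_{ik}\le2N^{-1/2-c}\qquad(k\notin B(i)). \tag{S7}
$$

Since $\|G\|\le3$ and the blocks are bounded, $|\ell_i|=O(N^{-1/4-c/2})$.

Next consider $\sqrt N\ell_i\cdot g_j$ for $j\notin B(i)$. There are four contributions:

- The terms $k\in B(j)$ contribute $O(N^{-c})$, by (S7).
- Replacing $\hat p_k$ by $g_k$ in the other nontrivial blocks costs $O(\sqrt LN^{-c})$, by (S5).
- The relative errors in the weights and in $|p_k|$ cost $O(L\epsilon_t)$.
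- What remains is $O(N^{-1/4})$, by Lemma 1 with $S=B(i)\cup B(j)$ and $\theta=\beta\hat p_i$.

Hence $|\ell_i\cdot g_j|=O(L\epsilon_tN^{-1/2})$. In $\sum_kA_{ik}r_k\cdot g_j$, use (S6) for $k\notin B(j)$ and (S7) for $k\in B(j)$. This closes the induction.

By (S7), every singleton has $Y_i\le N^{-1/2}$. So $Y_A\le N^{-1/2}+N^{-\vartheta+o(1)}$, which proves the upper bound in part 4 for $b\ge b_1$. Letting $x\uparrow x_*$ gives the upper bound in part 3. For $b<b_1$, part 4 follows from part 1.

## V. Consensus below the nucleation threshold

Let $b<b_1$, and choose $c\in(0,0.02]$ with $2b-b^2/2<1/2-c$. We work on the events of Sec. I.

### A. Collective and pair variables

Let $m$ be the mean token and $s=|m|^2$. Let $V$ have rows $v_i=u_i-m$. Define

$$
K=\frac{VV^{\mathsf T}}{1-s},\qquad f=\frac{Vm}{1-s}.
$$

Then $K\mathbf 1=0$, $\sum_if_i=0$, $K_{ii}=1-2f_i$, and

$$
q_{ij}=s+(1-s)(K_{ij}+f_i+f_j),\qquad A_{ij}\propto e^{\lambda(1-s)(K_{ij}+f_j)}.
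$$

We will show that $K$ is almost frozen and that $f$ grows along its initial direction. Put

$$
\Delta=K-K(0),\qquad \phi=f-\rho_tf(0),\qquad a=a_t=\sqrt{\sigma_t},\qquad \operatorname{od}(s)=\frac s{1-s}.
$$

The scalars $\rho_t$ are defined in Sec. V B, with $\rho_0=1$. Note that $a\ge N^{-1/2}$ and $\operatorname{od}(\sigma_{t+1})=(1+\kappa)^2\operatorname{od}(\sigma_t)$.

Let $t_*=O(L)$ be the first time with $1-\sigma_t\le1/N$. We prove by induction, up to time $t_*$, that

$$
\|\Delta\|_{\rm off}\le N^{-1/2-c/2},\qquad \|\phi\|_\infty\le aN^{-1/2-c/2},\qquad \Big|\log\frac{\operatorname{od}(s)}{\operatorname{od}(\sigma_t)}\Big|\le N^{-c/2}, \tag{S8}
$$

$$
0<\rho_t/\rho_\tau\le(1+o(1))\,a_t/a_\tau\qquad(\tau\le t). \tag{S9}
$$

Lemma 3 gives these at $t=0$. Assume that they hold up to time $t$. Then $\|K\|_{\rm off}\le C\sqrt{L/N}$ and $\|f\|_\infty\le Ca\sqrt{L/N}$.

Define the reference attention, with zero diagonal, by

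$$
\hat A_{ik}\propto e^{\lambda(1-s)(K_{ik}(0)+\rho_tf_k(0))}.
$$

By (S8), $A=(1+o(1))\hat A$ entrywise. By Lemma 3, row $i$ of $\hat A$ is proportional to $e^{\sqrt N\theta_i\cdot h_k}$, up to factors $1+\tilde O(N^{-1/2})$. Here

$$
\theta_i=\beta(1-s)\big(h_i+\rho_tN^{-1/2}h_0\big),\qquad |\theta_i|^2\le(1+o(1))\beta^2(1-s)^2(1+s)\le(1+o(1))\beta^2.
$$

So the growth of the collective mode does not increase the effective sharpness.

A union bound shows that w.h.p., for all $i\ne k$, the projection of $\sqrt Nh_k$ onto $\operatorname{span}(h_0,h_i)$ has length at most $(2+o(1))\sqrt L$. Lemma 1, applied to $h_0,\dots,h_N$, now gives

$$
\max_{ij}A_{ij}\le N^{-1+2b-b^2/2+o(1)}\le N^{-1/2-c}. \tag{S10}
$$

Set

$$
e_K=\max_{i,j}\sum_{k\ne j}A_{ik}|\Delta_{kj}|,\qquad e_f=\max_i\sum_kA_{ik}|\phi_k|,\qquad \mathcal B=N^{-0.7}+L(e_K+e_f).
$$

The rows of $A-\hat A$ have $\ell^1$ norm at most $C\lambda(1-s)(e_K+e_f)$. By Lemma 1,

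$$
\sum_{k\ne j}\hat A_{ik}K_{kj}(0)=\frac{\beta(1-s)}{\sqrt N}\delta_{ij}+\tilde O(N^{-3/4}),
$$

and $\rho_t(\hat Af(0))_i$ is independent of $i$ up to $\tilde O(aN^{-3/4})$. Writing $\operatorname{osc}$ for maximum minus minimum, we obtain

$$
|(AK)_{ij}|\le2A_{ij}+C\mathcal B\quad(i\ne j),\qquad \operatorname{osc}_i(AK)_{ii}\le C\mathcal B,\qquad \operatorname{osc}(Af)\le Ca\mathcal B+2e_f. \tag{S11}
$$

### B. One-layer recursion

Put $T=I+\kappa A$, $\pi=A^{\mathsf T}\mathbf 1/N$ and $x\oplus x=x\mathbf 1^{\mathsf T}+\mathbf 1x^{\mathsf T}$. Define

$$
F=\kappa(AK+KA^{\mathsf T})+\kappa^2AKA^{\mathsf T},\qquad R=F+\kappa(1+\kappa)\,Af\oplus Af.
$$

Before normalization, the new Gram matrix is exactly $(1+\kappa)^2s\mathbf 1\mathbf 1^{\mathsf T}+(1-s)M$, where

$$
M=K+(1+\kappa)f\oplus f+R.
$$

By (S10), every entry of $R$ is $\tilde O(N^{-1/2})$. Write $M_{ii}=\nu+\zeta_i$ with $\sum_i\zeta_i=0$. Then

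$$
\nu=1+\tilde O(N^{-1/2}),\qquad \zeta=2\kappa f+\varepsilon,\qquad \varepsilon=\Pi\,(R_{ii})_i.
$$

Define $\tilde s$ by $\operatorname{od}(\tilde s)=(1+\kappa)^2\operatorname{od}(s)/\nu$. Expanding the normalization gives, for $i\ne j$,

$$
M^*_{ij}:=\frac{q_{ij}'-\tilde s}{1-\tilde s}=\frac1\nu\Big[M_{ij}-\frac{\tilde s}2(\zeta_i+\zeta_j)\Big]+\tilde O(N^{-1/2}\|\zeta\|_\infty).
$$

For $i=j$ the same formula holds with error $O(\|\zeta\|_\infty)$.

Let $\mu$ be the mean of all entries of $M^*$. Then $K'+f'\oplus f'=(M^*-\mu\mathbf 1\mathbf 1^{\mathsf T})/(1-\mu)$. Using $F\mathbf 1/N=\kappa TK\pi$, we find

$$
K'=K+\Pi F\Pi+\mathcal R, \tag{S12}
$$

$$
\nu(1-\mu)f'=[1+\kappa(1-\tilde s)]f+\kappa(1+\kappa)\Pi Af+\kappa\Pi TK\pi-\tfrac{\tilde s}2\varepsilon+\tilde O(N^{-1/2}\|\zeta\|_\infty), \tag{S13}
$$

$$
\operatorname{od}(s')=\frac{\operatorname{od}(\tilde s)+\mu}{1-\mu},\qquad \nu\mu=\kappa^2\pi^{\mathsf T}K\pi+2\kappa(1+\kappa)\pi\cdot f+\tilde O(N^{-1/2}\|\zeta\|_\infty). \tag{S14}
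$$

Here $\mu=\tilde O(N^{-1/2})$, and the error in (S13) is entrywise. The matrix $\mathcal R$ is $\tilde O(1/N)$ off the diagonal and $\tilde O(N^{-1/2})$ on it.

We define

$$
\frac{\rho_{t+1}}{\rho_t}=\frac{1+\kappa(1-\tilde s)}{\nu(1-\mu)}.
$$

We have $\tilde s=\sigma_{t+1}+O(N^{-c/2})$. By convexity,

$$
[1+\kappa(1-\sigma_{t+1})]^2\le\sigma_{t+1}+(1-\sigma_{t+1})(1+\kappa)^2=\sigma_{t+1}/\sigma_t.
$$

There are only $O(L)$ layers, so (S9) propagates. It remains to propagate (S8).

### C. Early layers

In this subsection and the next, $a\le L^{-2}$. Then $A=(1+o(1))A(0)$ entrywise.

*Spectral bounds.* Suppose that $\|\Pi A\|\le N^{-0.12}$ at all earlier times. At those times, $\|\Pi F\Pi\|\le3N^{-0.12}\|K\|$ and $\|\Pi F\Pi\|_F\le6y\|K\|$. Also $\|\mathcal R\|_F\lesssim1$, and the rows of $\mathcal R$ have norm $\tilde O(N^{-1/2})$. Iterating (S12) gives

$$
\|K\|\lesssim1,\qquad \|\Delta\|_F\lesssim y,\qquad \max_i\|\Delta_{i\cdot}\|_2\lesssim N^{-0.12}. \tag{S15}
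$$

By Hölder's inequality, Lemma 2(b) and (S8), the entrywise product satisfies

$$
\lambda\|A(0)\circ\Delta\|_F\le\lambda y^3N^{-1/2}\big(\|\Delta\|_{\rm off}\|\Delta\|_F\big)^{1/2}\lesssim N^{-0.124}.
$$

Off the diagonal, $K_{ij}(0)=q_{ij}(0)+\tilde O(1/N)$. Lemma 2(a) with $\alpha=\beta(1-s)$ therefore gives

$$
A=D_1(J+E)D_2,\qquad \|E\|\lesssim N^{-0.124}.
$$

Here $D_2=\operatorname{diag}(e^{\lambda(1-s)f_j})=I+O(La)$, and the diagonal matrix $D_1=I+o(1)$ normalizes the rows.

Let $\bar d$ be the mean diagonal entry of $D_2$. The identity $A\mathbf 1=\mathbf 1$ implies $\|D_1\mathbf 1-\mathbf 1/\bar d\|_2\le C\|E\|\sqrt N$. Thus $\|A-JD_2/\bar d\|\le C\|E\|$, and

$$
\|\Pi A\|\le N^{-0.12},\qquad \|A-J\|\le N^{-0.12}+CLa. \tag{S16}
$$

This closes the auxiliary induction. By (S15) and Cauchy–Schwarz, $e_K\lesssim N^{-0.584}$.

*Averaged error in $f$.* Define

$$
\|x\|_*=\max_i\sum_kA_{ik}(0)|x_k|\le\min\big(\|x\|_\infty,\ yN^{-1/2}\|x\|_2\big).
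$$

Then $e_f\le2\|\phi\|_*$. Since $\|\pi-\mathbf 1/N\|_2\le N^{-1/2}\|A-J\|$ and $a\ge N^{-1/2}$, the bounds (S15) and (S16) give

$$
\|\Pi Af\|_2+\|\Pi TK\pi\|_2\lesssim aN^{-0.12}.
$$

The entries of $AKA^{\mathsf T}$ are $\tilde O(y^2/N)$, so (S11) gives $\|\varepsilon\|_\infty\le C\mathcal B$. Using $\tilde s\le Ca^2$ in (S13), we get

$$
\|\phi'\|_*\le\big(\rho_{t+1}/\rho_t+CL^{-3}\big)\|\phi\|_*+\tilde O(aN^{-0.584}).
$$

Iterating with (S9) yields

$$
e_f\lesssim aN^{-0.584},\qquad \mathcal B\lesssim N^{-0.584}. \tag{S17}
$$

*Entrywise errors.* By (S10), (S11) and (S17), $\|F\|_{\rm off}\lesssim N^{-1/2-c}$. Summing (S12) gives $\|\Delta'\|_{\rm off}\lesssim N^{-1/2-c}$.

In (S13), the terms $\Pi Af$ and $\tilde s\varepsilon$ and the remainder are all $\tilde O(aN^{-0.584})$ entrywise. So $\|\phi'\|_\infty\lesssim aN^{-1/2-c}$ follows from (S9) once we know that

$$
\|K\pi\|_\infty\lesssim aN^{-1/2-c}. \tag{S18}
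$$

Now $(K\pi)_j=N^{-1}\sum_i(AK)_{ij}$, and the column sums of $A$ are bounded. Hence (S11) gives $\|K\pi\|_\infty\lesssim N^{-0.584}$. This proves (S18) for $a\ge N^{-0.06}$. Smaller $a$ is treated in Sec. V D.

*Polarization.* We have $|\mu|\lesssim N^{-0.05}a^2$. For $a\ge N^{-0.06}$ this follows from $\mu=\tilde O(N^{-1/2})$. For smaller $a$ it follows from (S14), (S17) and $\|\pi-\mathbf 1/N\|_2\le N^{-0.55}$. The logarithm in (S8) therefore changes by $\tilde O(N^{-0.05})$ per layer.

### D. Delocalization of the collective mode

We prove (S18) for $a_t<N^{-0.06}$. We use concentration on a product of spheres [14]: if $\Phi$ is $\Lambda$-Lipschitz on $(S^{N-1})^N$ in the Frobenius metric, then

$$
\mathbb P(|\Phi-\mathbb E\Phi|>r)\le2e^{-(N-2)r^2/(2\Lambda^2)}. \tag{S19}
$$

Let $\Omega_t$ be the set of initial configurations whose trajectories satisfy, at every time $\tau\le t$:

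- $\max A_{ij}\le N^{-1/2-c}$ and $\|A-J\|\le N^{-0.05}$;
- every row and column of $A$ has Euclidean norm at most $2yN^{-1/2}$;
- $\|V\|\le L^C$, $|m|\le2a_\tau$ and $\min q_{ij}\ge-N^{-1/3}$.

This set is invariant under relabeling of the tokens. By the estimates already proved, it contains our initial configuration.

Compare two trajectories starting in $\Omega_t$. Mark the second by tildes, and denote differences by $\delta$. Up to a row constant, the exponents of the attention weights differ by $P_{ij}+x_j$, where

$$
P_{ij}=\lambda(\delta u_i\cdot v_j+\tilde v_i\cdot\delta u_j),\qquad x_j=\lambda\,\tilde m\cdot\delta u_j.
$$

These satisfy $\|P\|_F\lesssim\sqrt N\|\delta U\|_F$ and $\|x\|_2\lesssim a\sqrt N\|\delta U\|_F$.

Put $\bar A=A+\tilde A$. The mean value theorem and Jensen's inequality for the row normalizations give

$$
|\delta A_{ij}|\le\bar A_{ij}\Big(|P_{ij}+x_j|+\sum_k\bar A_{ik}|P_{ik}+x_k|\Big).
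$$

Using the bounds defining $\Omega_t$, which include $\|\bar A\|\le3$, we obtain

$$
\|\delta A\|_F\le C\big(N^{-1/2-c}+y^2/N\big)\|P\|_F+CyN^{-1/2}\|x\|_2\lesssim N^{-c}\|\delta U\|_F.
$$

The last step uses $ya\le N^{-0.024}$. Since $\delta(AV)=(A-J)\delta V+\delta A\,\tilde V$, we also have $\|\delta(AV)\|_F\lesssim N^{-c}\|\delta U\|_F$.

The update normalizes the rows of $(I+\kappa J)U+\kappa AV$. These rows have length at least $1-N^{-1/3}$, so normalization expands distances by at most $1+O(N^{-1/3})$. Therefore

$$
\|\delta U(t)\|_F\le2(1+\kappa)^t\|\delta G\|_F\le3a_t\sqrt N\|\delta G\|_F.
$$

Let $\bar r=(AV)^{\mathsf T}\mathbf 1/N$ and $\Phi_j=v_j\cdot\bar r=(1-s)(K\pi)_j$. Then $|\bar r|\lesssim N^{-0.55}$ and $|\delta\bar r|\lesssim N^{-1/2-c}\|\delta U\|_F$. So $\Phi_j$ is $\Lambda$-Lipschitz on $\Omega_t$, with $\Lambda\lesssim a_tN^{-c}$. Extend it to all configurations by McShane's formula,

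$$
\bar\Phi_j(G)=\inf_{G'\in\Omega_t}\big[\Phi_j(G')+\Lambda\|G-G'\|_F\big].
$$

By relabeling symmetry, all the $\bar\Phi_j$ have the same mean. By (S19), overwhelmingly they all lie within $L\Lambda/\sqrt N$ of it. On $\Omega_t$ they sum to zero, so each is at most $2L\Lambda/\sqrt N$ in modulus. A union bound over the $O(L)$ times proves (S18), and completes the induction for the early layers.

### E. Late layers and convergence

Now let $a>L^{-2}$, and put $\epsilon_t=\|\Delta\|_{\rm off}+\|\phi\|_\infty$. At the first such time, $\epsilon_t\lesssim N^{-1/2-c}$.

The exponents in a row vary by at most $CL(1-s)$. So the rows of $A-J$ have $\ell^1$ norm at most $CL(1-s)+2/N$. Those of $A-\hat A$ have $\ell^1$ norm at most $C\lambda(1-s)\epsilon_t$. Repeat the derivation of (S11), using $A\Delta=(A-J)\Delta$ and $A\phi=(A-J)\phi$. All three quantities in (S11) are then at most

$$
CL(1-s)\epsilon_t+CN^{-1/2-c}.
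$$

The same bound holds for the entries of $AKA^{\mathsf T}$ and $K\pi$. Indeed, they are averages of entries of $AK$ in which the diagonal entries, of size $\tilde O(N^{-1/2})$, have weight at most $N^{-1/2}$. Equations (S12) and (S13) now give

$$
\epsilon_{t+1}\le\big[1+CL(1-\sigma_t)+\tilde O(N^{-1/2})\big]\epsilon_t+CN^{-1/2-c}.
$$

Only $O(\log L)$ late layers have $L(1-\sigma_t)>1$, and afterward this quantity decays geometrically. The product of the brackets is thus at most $e^{C\log^2L}=N^{o(1)}$. Hence $\epsilon_t\le N^{-1/2-c+o(1)}$. The logarithm in (S8) changes by $\tilde O(N^{-1/2})$ per layer. This proves (S8) up to time $t_*$. In particular, (S10) holds and $|q_{ij}-\sigma_t|=O(N^{-c/2})$ for $t\le t_*$.

At time $t_*$, the diameter $D=\max|u_i-u_j|$ is $O(N^{-1/2})$. As long as this remains true, $\lambda D^2=o(1)$, so all off-diagonal weights are $(1+o(1))/N$. The vectors $(1-\gamma)u_i+\gamma(AU)_i$ then have diameter at most $(1-\gamma+o(1))D$ and length at least $1-D^2/2$. Hence

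$$
D'\le(1-\gamma+o(1))D.
$$

Each token moves by $O(D)$ per layer, so all tokens converge to a common point. Both bounds in part 1 persist for all $t\ge t_*$. This completes the proof of the theorem. ∎
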